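# Two measures and a 4-fan: exactly five ratios are always attainable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány and Matoušek proved that any two measures on the sphere can be simultaneously cut by a 4-fan in the ratios $1:1:1:1$ and $2:1:1:1$. We show that, up to order, these are the only such ratios. For every other ratio, rational or not, there is a counterexample with smooth densities, on the sphere and in the plane. This also settles the dihedral equivariant map problem of Blagojević, Vrećica and Živaljević in all cases.

## 1. Introduction

A *4-fan* on $S^2$ consists of a point, its *apex*, and four great semicircles starting there. Let $\alpha\in\mathbb R^4_{>0}$ with $\sum\alpha_i=1$. The fan is an *$\alpha$-partition* of a probability measure if its sectors, in counterclockwise order, have masses $\alpha_1,\dots,\alpha_4$. A measure is *proper* if it vanishes on circular arcs and is positive on nonempty open sets. Let $\mathcal A_{2,4}$ be the set of $\alpha$ for which any two proper probability measures have a common $\alpha$-partition. The problem of determining this set goes back to Bárány and Matoušek [1]. It is the 4-fan case of Problem 1 in [3].

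Call $\alpha$ *exceptional* if it is $(\frac14,\frac14,\frac14,\frac14)$ or one of the four permutations of $(\frac25,\frac15,\frac15,\frac15)$.

**Known results.** Bárány and Matoušek [1, 2] proved that the exceptional vectors belong to $\mathcal A_{2,4}$.

Blagojević, Vrećica and Živaljević [3] studied the limits of the topological method behind these results. For $\alpha=(a_1,\dots,a_4)/n$ with integers $a_i$, let $W_n=\{y\in\mathbb R^n:\sum y_i=0\}$. Let $L(\alpha)$ be the subspace on which the consecutive blocks of lengths $a_1,\dots,a_4$ all have sum zero. Let $M(\alpha)$ be the complement in $W_n$ of all images of $L(\alpha)$ under the dihedral group $D_{2n}$. If $\alpha\notin\mathcal A_{2,4}$, there is a $D_{2n}$-map $V_2(\mathbb R^3)\to M(\alpha)$ [3, Proposition 2].

The main theorems of [3] (Theorems 18 and 19) settle the cyclic version of this mapping problem. They also show that the dihedral map does not exist for exceptional $\alpha$, and that it exists for the other $\alpha$ outside three undecided families:
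$$(p,q,p+q,p+q),\qquad (p,q,r,p+q),\qquad (p,p,q,q+r).$$

The existence of an equivariant map shows only that the method fails. It does not produce measures. To my knowledge, membership in $\mathcal A_{2,4}$ had not been decided for any non-exceptional $\alpha$; see the table in [4] and the survey [5].

**New results.**

**Theorem 1.** *The set $\mathcal A_{2,4}$ consists exactly of the five exceptional vectors. More precisely, let $\alpha$ be non-exceptional.*

1. *There are two probability measures on $S^2$ with smooth positive densities that have no common $\alpha$-partition.*
2. *There are two probability measures on $\mathbb R^2$ with smooth compactly supported densities that have no common $\alpha$-partition by four rays from a point. This holds even if clockwise numbering and an apex at infinity are allowed.*

**Corollary 2.** *For $\alpha\in\frac1n\mathbb N^4$, a $D_{2n}$-map $V_2(\mathbb R^3)\to M(\alpha)$ exists if and only if $\alpha$ is not exceptional.*

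The corollary follows at once from Theorem 1 and the quoted results of [3]. I quote the arXiv version of [3]. I have not been able to consult its journal version, which may decide further cases of the corollary.

**Method.** We perturb a nearly Gaussian configuration. Gaussian perturbations were recently used for other partition problems by Soberón [6] and Martínez-Sandoval [7]. Here a first-order perturbation leaves finitely many unwanted partitions. We arrange them in pairs of opposite sign with a common apex. We then cancel each pair, in the spirit of the Whitney trick, by a construction concentrated near that apex. It uses a small atom and a version of the classical logarithmic cutoff. The "types" used for bookkeeping are analogues of the point classes of [3].

From now on $\alpha$ is non-exceptional.

## 2. Reduction to a model problem

Let $\mathbb T=\mathbb R/\mathbb Z$, identified with the unit circle. Put
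$$S=\{0,\ \alpha_1,\ \alpha_1+\alpha_2,\ \alpha_1+\alpha_2+\alpha_3\},\qquad \mathcal Q=\{t+S,\ t-S:\ t\in\mathbb T\}.$$
By assumption, $S$ is not a square and is not contained in a regular pentagon. The space $\mathcal Q$ of four-point sets consists of one or two circles, oriented by translation.

Functions on $\mathbb T$ are considered modulo constants, and $\|f\|$ denotes the oscillation of $f$. For $Q\in\mathcal Q$, write $f|Q$ for the class of $f$ in $V_Q=\mathbb R^Q/\text{constants}$, and $|f|_Q$ for its oscillation on $Q$. We identify nearby spaces $V_Q$ by translation.

For a parameter $\kappa\in[0,\frac12]$ put
$$v(t)=(\cos2\pi t-\kappa,\ \sin 2\pi t),\qquad \theta(t)=\arg v(t),\qquad \ell_x(t)=\det(v(t),x)\quad(x\in\mathbb R^2).$$
The map $\theta$ is a diffeomorphism of circles. Modulo constants, the $\ell_x$ are exactly the linear combinations of $\cos2\pi t$ and $\sin2\pi t$. The map $x\mapsto\ell_x|Q$ is injective.

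The *fan* $(x,Q)$ has apex $x$ and rays in the directions $v(a)$, $a\in Q$. For $h\in L^1(\mathbb R^2)$ define a function $g^h_x$ on $\mathbb T$ by
$$g^h_x(a')-g^h_x(a)=\int_{\sigma}h-(a'-a)\int_{\mathbb R^2}h\qquad(a\le a'\le a+1),$$
where $\sigma$ is the sector at $x$ running counterclockwise from $v(a)$ to $v(a')$. Then $\|g_x^h\|\le\|h\|_1$. If $\int h=1$, the equation $g_x^h|Q=0$ says that the sector masses of $(x,Q)$ equal the arc lengths of $Q$.

We will use the following observation.

**(F)** If $\int h=1$, then $|g^h_x|_Q$ is bounded away from zero for large $|x|$. The bound is uniform in $Q$, in $\kappa$, and under $L^1$-small changes of $h$.

Indeed, a fixed disc carrying nearly all of $|h|$ meets at most two sectors of a fan with a distant apex.

A *model* is a family
$$H_x=G+\ell_x+g^k_x,\qquad G\in C^\infty(\mathbb T),\quad k\in C_c^\infty(\mathbb R^2),\quad \textstyle\int k=0 .$$
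A *solution* of $H$ is a pair $(x,Q)$ with $H_x|Q=0$. We have $|H_x|_Q\to\infty$ as $x\to\infty$. Hence a sufficiently small uniform perturbation creates no solutions outside a given neighbourhood of the existing ones.

**Proposition 3.** *For every sufficiently small $\kappa>0$ there is a model without solutions.*

Sections 3–7 prove this proposition.

**Proof of Theorem 1 from Proposition 3.** Write $e_\theta=(\cos\theta,\sin\theta)$.

*Step 1: a base density.* Let $h_*$ be the standard Gaussian density, and first take $\kappa=0$. For $x\ne0$, the derivative of $g_x^{h_*}$ is
$$2\pi\int_0^\infty h_*(x+re_\theta)\,r\,dr-1 .$$
This is a strictly decreasing function of $\langle x,e_\theta\rangle$, so it has at most two zeros on $\mathbb T$. By Rolle's theorem, $g_x^{h_*}|Q\neq0$.

Put $w_0=\int_0^\infty h_*(re_\theta)\,dr$. For small $\kappa$ choose a smooth $h_0$ with
$$\int_0^\infty h_0(re_{\theta(t)})\,r\,dr=\frac1{\theta'(t)},\qquad \int_0^\infty h_0(re_{\theta(t)})\,dr=w_0|v(t)| .$$
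To do so, add to $h_*$ two fixed radial functions, supported in an annulus and dual to these two moments, with coefficients depending on $\theta$. The coefficients tend to $0$ in $C^\infty$ as $\kappa\to0$.

The first condition gives $\int h_0=1$ and $g_0^{h_0}=0$. Differentiating sector masses with respect to the apex, the second gives
$$g_x^{h_0}=w_0\ell_x+O(|x|^2),$$
uniformly for small $\kappa$. Use this near $0$, (F) near infinity, and the case $\kappa=0$ in between. For small $\kappa$ we obtain a constant $c_0>0$ with
$$|g^{h_0}_x|_Q\ge c_0\min(|x|,1)\quad\text{for all }x,Q.\tag{1}$$
Fix such a $\kappa>0$ for which Proposition 3 also holds.

*Step 2: a signed counterexample.* Let $H_x=G+\ell_x+g_x^k$ have no solutions. Choose a smooth $h_G$, supported in an annulus, with angular density $dG/d\theta$. Then $\int h_G=0$ and $g_0^{h_G}=G$. Put
$$h=h_0+\varepsilon w_0\bigl(h_G+\varepsilon^{-2}k(\cdot/\varepsilon)\bigr).$$
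Since $\|h-h_0\|_1=O(\varepsilon)$, (1) shows that $g^h_x|Q=0$ forces $x=O(\varepsilon)$. But $(\varepsilon w_0)^{-1}g^h_{\varepsilon x}\to H_x$ locally uniformly as $\varepsilon\to0$. So for small $\varepsilon$,
$$g^h_x|Q\ne0\quad\text{for all }x,Q.\tag{2}$$
By (F) and compactness, $|g_x^h|_Q$ is bounded away from zero. We may therefore cut off and renormalize $h$, so that $h\in C_c^\infty$, $\int h=1$, and (2) still holds.

*Step 3: positive measures.* Choose a smooth compactly supported probability density $\mu$ with $\mu(0)>0$ and $g_0^\mu=0$. For example, take a small radial bump and put the remaining mass on an annulus with the required angular density. Let $h_\eta=\eta^{-2}h(\cdot/\eta)$. Transfer both measures to the open upper hemisphere by central projection.

We claim that for small $\eta$ no spherical fan is an $\alpha$-partition of both $\mu$ and $h_\eta$. Otherwise, take a convergent sequence of such fans with $\eta\to0$. The limit is an $\alpha$-partition of $\mu$, so its semicircles are distinct. Its apex is a pole, since otherwise the support of $h_\eta$ would eventually meet at most two sectors.

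Replacing an apex by its antipode only reverses the numbering of the sectors. So we obtain planar fans with apexes $x_\eta\to0$. Since $g^\mu_0=0$, their directions converge to those of $v(Q)$ for some $Q\in\mathcal Q$. The points $x_\eta/\eta$ are bounded, by the argument for (F). Any limit point $x$ satisfies $g_x^h|Q=0$, contradicting (2). This proves the claim.

Fix a small $\eta$ with $\operatorname{supp}h_\eta\subset\{\mu>0\}$. For small $\delta>0$, the function $\nu=(1-\delta)\mu+\delta h_\eta$ is a probability density. A common $\alpha$-partition of $\mu$ and $\nu$ would also be one of $h_\eta$, so there is none. This proves part 2.

The space of spherical fans, including those with coincident semicircles, is compact. So the conclusion survives mixing both measures with a small multiple of the uniform measure. This proves part 1. The exceptional vectors belong to $\mathcal A_{2,4}$ by [1, 2]. ∎

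## 3. Quadruples with three common points

Two members of $\mathcal Q$ are *neighbours* if they share exactly three points. A triple in $Q$ is *active* if it is shared with a neighbour. Let $E(Q)$ be the set of points outside $Q$ that lie in a neighbour of $Q$.

**Lemma 4.** *Up to an isometry of $\mathbb T$, one of the following holds.*

- **(a)** *$S$ has at most one active triple.*
- **(b)** *$S=\{0,z,2z,3z\}$, and its neighbours are $S-z$ and $S+z$.*
- **(c)** *$S=\{0,z,2z,4z\}$, and $-S$ is not a translate of $S$. The neighbours are $2z-S$, $4z-S$ and, if $7z=0$, also $z-S$.*

*In every case, the union of two neighbours contains no third member of $\mathcal Q$.*

**Proof.** Suppose two triples $\{a,b,c\}$ and $\{a,b,d\}$ of $S$ are congruent. Then an isometry of the plane preserving $\{a,b\}$ sends $c$ to $d$. It is an involution and preserves the circumcircle, so it is a symmetry of $S$.

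Consequently, every neighbour of $S$ with common triple $T$ has the form $gS$ with $gT=T$. The symmetry group of a triple is generated by reflections. So each active triple has a reflection that does not preserve $S$.

Suppose there are two active triples, and choose such a reflection for each. They cannot both interchange the two common points, since they would then coincide and preserve $S$. So we may write one triple as $\{0,x,2x\}$ and the other as $\{x,2x,y\}$. The second is isosceles and $y\neq0$, so $y=3x$ or $2y=3x$.

If $y=3x$, put $z=x$. Its order is at least $6$ (possibly infinite), because the square and the pentagon are excluded. The triples $\{0,z,2z\}$ and $\{z,2z,3z\}$ are then not equilateral, and the other two are not isosceles. This gives (b).

If $2y=3x$, put $z=y-x$. Then $S$ is congruent to $\{0,z,2z,4z\}$, with $\{0,z,2z\}$ and $\{0,2z,4z\}$ active. The order of $z$ exceeds $4$, and it is not $5$. It is not $6$ either, since the reflection of $\{0,z,2z\}$ would then preserve $S$. It follows that no triple is equilateral, that $\{z,2z,4z\}$ is not isosceles, and that $\{0,z,4z\}$ is isosceles exactly when $7z=0$.

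A reflection preserving this set would either match its points in two pairs with equal sums, or fix two antipodal points of it. The first forces $z$, $3z$ or $5z$ to vanish. In the second the fixed points must be $0$ and $4z$, which forces $z+2z=0$. Both are impossible, which gives (c).

In (a), distinct neighbours clearly add distinct points to $S$. In (b) the added points are $-z,4z$. In (c) they are $-2z,3z$ and, if $7z=0$, also $-z$. These are distinct, and the last assertion follows. ∎

## 4. Pairing the solutions of $G+\ell_x$

Let $\rho_Q(f)=\sum_{a\in Q}\rho_{Q,a}f(a)$ be the affine dependence of the four concyclic points of $Q$, normalized by $\sum|\rho_{Q,a}|=1$. Its kernel in $V_Q$ is $\{\ell_x|Q: x\in\mathbb R^2\}$. The signs $\operatorname{sg}(Q,a)$ of its coefficients alternate around the circle. Since $S$ is not a square, we can choose these functionals so that $\rho_{Q+t,a+t}=\rho_{Q,a}$. In case (c) we also choose $\rho_{-S,-a}=\rho_{S,a}$.

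A *zero* of $G\in C^\infty(\mathbb T)$ will mean a quadruple $Q$ with $\rho_Q(G)=0$. Its *apex* is the unique $x$ with $(G+\ell_x)|Q=0$. Call $G$ *regular* if the function $Q\mapsto\rho_Q(G)$ has only simple zeros, no two of which are neighbours.

A zero $Q$ of a regular $G$ has a *sign*, that of $\frac d{dt}\rho_{Q+t}(G)$ at $t=0$. It also has a *type* $\tau:E(Q)\to\{\pm1\}$, where $\tau(e)$ is the sign of $(G+\ell_x)(e)$ minus the value of $G+\ell_x$ on $Q$. If $Q'$ is the neighbour containing $e$, then
$$\tau(e)=\operatorname{sg}(Q',e)\operatorname{sign}\rho_{Q'}(G).\tag{3}$$

Let $\mathcal Z$ be the free abelian group on the translation classes $[Q;\tau]$. The *index* $I(G)\in\mathcal Z$ is the signed sum of the classes of the zeros of $G$.

Let $Q=T\cup\{a\}$ and $Q'=T\cup\{e\}$ be neighbours. Let $\omega$ assign signs to the points of $E(Q)\cup E(Q')$ other than $a,e$. We call
$$\operatorname{sg}(Q,a)\bigl([Q;\omega,e{+}]-[Q;\omega,e{-}]\bigr)-\operatorname{sg}(Q',e)\bigl([Q';\omega,a{+}]-[Q';\omega,a{-}]\bigr)\tag{4}$$
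a *relation*.

**Lemma 5.** *The function $G(t)=\cos4\pi t$ is regular, and $I(G)$ is an integer combination of relations.*

**Proof.** Trigonometric polynomials of degree at most $2$ interpolate arbitrary data at four points. Hence $\rho_{Q+t}(G)$ is a nonzero multiple of $\cos(4\pi t+\text{const})$. Each $G+\ell_x$ takes any value at most four times, counted with multiplicity. So $G$ is regular.

If there are no neighbours, then $I(G)=0$, because the signs alternate on each circle of $\mathcal Q$. Otherwise $S$ has an isosceles triple, so it is not a rectangle and has no translation symmetry. As $G(t+\frac14)=-G(t)$, each circle of $\mathcal Q$ then contributes
$$\pm2\bigl([Q;\tau]-[Q;-\tau]\bigr),\tag{5}$$
where $Q$ is a zero on that circle and $\tau$ is its type. We now work modulo relations.

*Case (a).* Let $T$ be the active triple, and let $T\cup\{a\}$, $a\in A$, be all members of $\mathcal Q$ containing it. Put $m=3$ if $T$ is equilateral and $m=1$ otherwise. As $t$ runs through a half-open interval of length $1/m$, the sets $(T\cup\{a\})+t$ run through $\mathcal Q$ once.

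The signs $\operatorname{sg}(T\cup\{a\},a)\operatorname{sign}\rho_{(T\cup\{a\})+t}(G)$, $a\in A$, trace an edge path in the cube $\{\pm1\}^A$. Label an edge that changes coordinate $a$ from $-$ to $+$ by $\operatorname{sg}(T\cup\{a\},a)[T\cup\{a\};\tau]$, where $\tau$ lists the other coordinates. The sum of the labels along our path is $I(G)$.

The boundary of each square of the cube is a relation. So the sum along a path from the all-plus vertex depends only on its endpoint, and defines a potential on the cube. Translation by $1/m$ preserves the labels and the all-plus vertex, and hence the potential. It takes one end of our path to the other. Thus $I(G)\equiv0$.

*Case (b).* Write $[l,r]$ for the class with signs $l$ at $-z$ and $r$ at $4z$. The reflection $a\mapsto3z-a$ preserves $S$ and fixes none of its points, so $\operatorname{sg}(S,0)=-\operatorname{sg}(S,3z)$. Relation (4) for $S$ and $S+z$, with constant $\omega$, becomes
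$$[\omega,+]-[\omega,-]+[+,\omega]-[-,\omega]\equiv0 .$$
Adding the cases $\omega=+$ and $\omega=-$ gives $2([+,+]-[-,-])\equiv0$.

The type $\tau$ in (5) comes from a function that changes sign exactly at the four points of the quadruple. This sign pattern is invariant under the reflection, which interchanges $-z$ and $4z$. So $\tau=\pm(+,+)$, and $I(G)\equiv0$.

*Case (c).* Put $D(\tau)=[S;\tau]-[-S;\tau(-\,\cdot)]$. Since $G$ is even, (5) gives $I(G)=\pm2(D(\tau)-D(-\tau))$. For each $e\in E(S)$, relation (4) with constant $\omega$ gives
$$D(\omega,e+)\equiv D(\omega,e-).$$
If $|E(S)|=2$, it follows that $D$ is constant, and we are done.

If $|E(S)|=3$, then $D$ has one value $D_+$ on the types with a majority of plus signs, and one value $D_-$ on the others. Here $7z=0$, and $S\cup E(S)$ is the group generated by $z$. The reflection taking $S$ to the neighbour containing $e$ therefore preserves $E(S)\setminus\{e\}$. Adding (4) over the two nonconstant $\omega$ gives $2(D_+-D_-)\equiv0$. Again $I(G)\equiv0$. ∎

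**Lemma 6.** *For every $\delta>0$ there is a regular $G$ whose zeros split into pairs $Q,Q+t$ with $0<t<\delta$, opposite signs, and the same type after translation.*

**Proof.** We first describe how to insert zeros into a regular $G$. Let $Y\subset\mathbb T$ be finite, and let $Y'$ be the union of the members of $\mathcal Q$ meeting $Y$. Assume that $Y'$ misses $Q\cup E(Q)$ for every existing zero $Q$. An arbitrarily small translation of $Y$ achieves this.

Consider the vectors $f\in\mathbb R^{Y'}$ that are close to $G$ on $Y'\setminus Y$, and extend them by $G$ outside $Y'$. They form a convex open set $\Omega$. We choose it so that $\rho_Q(f)\neq0$ on $\Omega$ whenever $Q$ meets $Y'$ but not $Y$.

Let $f_u$, $-1\le u\le1$, be a smooth loop in $\Omega$ that equals $G|_{Y'}$ near its ends. Suppose it crosses the hyperplanes $\{\rho_Q=0\}$, $Q\cap Y\ne\emptyset$, transversally and one at a time. Replace $G(a+\eta u)$ by
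$$G(a+\eta u)+f_u(a)-G(a)\qquad(a\in Y',\ |u|\le1).$$
As $\eta\to0$, the value of $\rho_{Q+\eta u}$ on the new function converges to $\rho_Q(f_u)$ in $C^1$ as a function of $u$. So for small $\eta$ the new function is regular. The old zeros keep their signs and types. The new zeros correspond to the crossings of the loop, with the corresponding signs and, by (3), types.

We use loops that follow a generic path in $\Omega$, make a small move, and return along the same path. The crossings on the two copies of the path give close pairs with opposite signs and equal types. There are two small moves.

1. Given $(Q,\tau)$, take $Y=Q\cup E(Q)$. Go near a generic $f$ that vanishes on $Q$ and has signs $\tau$ on $E(Q)$. Cross $\{\rho_Q=0\}$ and cross back. This inserts two zeros near $Q$, of type $\tau$ and opposite signs.
2. Given a relation (4), take $Y=Q\cup Q'\cup E(Q)\cup E(Q')$. Go near a generic $f$ that vanishes on $Q\cup Q'$ and has signs $\omega$ on the rest of $Y$. By Lemma 4, $f$ lies only on the hyperplanes of $Q$ and $Q'$. A small circle around $f$ in the coordinates $f(a),f(e)$ adds the relation to the index, with either sign according to its direction.

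By Lemma 5 and move 2, we obtain a regular $G$ with $I(G)=0$. Its zeros split into pairs of opposite sign and the same class. Between the two members of each pair, apply move 1 at closely spaced positions, and pair the zeros anew along the resulting chain. ∎

Let $\Gamma\subset\mathbb T$ be the countable group generated by $S$ and $\frac12$. Each $Q\in\mathcal Q$ lies in a single coset of $\Gamma$.

**Lemma 7.** *Suppose the zeros of a regular $G$ lie in distinct cosets of $\Gamma$, all different from $\Gamma$. Then $G$ can be changed so that the apex of a given zero $Q_0$ moves by any prescribed vector $\xi$. The zeros, their signs and types, the other apexes, and the values $G(0),G(\frac12)$ stay the same.*

**Proof.** Choose a neighbourhood $U$ of the set of zeros in $\mathcal Q$ so small that distinct members of $U$ are disjoint. Choose a smaller open neighbourhood $U'$ whose closure lies in the interior of $U$. Outside $U'$ we have $|\rho_Q(G)|\ge\varepsilon$ for some $\varepsilon>0$.

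For $a\in\mathbb T$, consider chains $Q_0,Q_1,\dots,Q_j\ni a$ in which consecutive members meet. Let $d(a)$ be the least number of members outside $U$ in such a chain, or $\infty$ if there is no chain. Every point lies in at most eight members of $\mathcal Q$, and distinct members of $U$ do not meet. So each set $\{d\le N\}$ is finite.

The function $\chi_0=\max(1-d/N,0)$ has finite support in the coset of $Q_0$, and equals $1$ on $Q_0$. It is constant on each member of $U$, and its oscillation on any member of $\mathcal Q$ is at most $1/N$.

Thicken it by setting $\chi(a+u)=\chi_0(a)\psi(u/\eta)$ for $a\in\operatorname{supp}\chi_0$ and $|u|\le\eta$, and $\chi=0$ elsewhere. Here $0\le\psi\le1$ is a smooth bump supported in $(-1,1)$ and equal to $1$ near $0$. For small $\eta$, the function $\chi$ is constant on each member of $U'$ and has oscillation at most $1/N$ on every member of $\mathcal Q$. It vanishes on the other zeros and at $0,\frac12$.

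Replace $G$ by $G-\chi\ell_\xi$. This does not change $\rho_Q(G)$ on $U'$, and for large $N$ it changes it by less than $\varepsilon$ elsewhere. The assertions follow, using (3) for the types. ∎

## 5. Two geometric lemmas

### An atom at the origin

Fix $Q=\{a_1,\dots,a_4\}$ in cyclic order. In this subsection $\alpha$ denotes its vector of arc lengths. Taking successive differences identifies $V_Q$ with $\{d\in\mathbb R^4:\sum d_i=0\}$. With $e_i$ the standard basis vectors, let $C\subset V_Q$ be the closed polygon with successive vertices $e_1-\alpha,\dots,e_4-\alpha$.

Let $\Theta_x(Q)$ consist of the points $m-\alpha\in C$ such that $m$ is supported on sectors of $(x,Q)$ whose closure contains the origin. These are the possible contributions of a unit atom at the origin, which may be split by a ray. We have $\Theta_0(Q)=C$. The sets $\Theta_x(Q)$ have closed graph and are unchanged by positive scaling of $x$. Define the closed set
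$$\Sigma=\bigcup_{x\in\mathbb R^2}\bigl(\ell_x|Q+\Theta_x(Q)\bigr).$$

Let $b=\pm\mathbf 1_a\in V_Q$ for some $a\in Q$. Projecting along $b$ forgets the point $a$, and so merges two sectors. It maps $C$ onto the boundary of a triangle with $0$ in its interior. In particular, the line $\mathbb Rb$ misses $C$.

**Lemma 8.** *There is a smooth path $\gamma:\mathbb R\to V_Q\setminus(-\Sigma)$ with $\gamma(u)=ub$ for large $|u|$. It is homotopic to $u\mapsto ub$ in $V_Q\setminus(-C)$ by a smooth compactly supported homotopy.*

**Proof.** By changing signs, we may work with $\Sigma$ and $C$ in place of their negatives. The functional $\rho_Q$ is bounded on $\Sigma$, and $\rho_Q(b)\ne0$. For the existence of $\gamma$, it therefore suffices to join $\{\rho_Q\ll0\}$ to $\{\rho_Q\gg0\}$ outside $\Sigma$. Write $v_i=v(a_i)$. Note that if a convex sector at $x$ contains the origin, then the increment of $\ell_x$ across that sector is nonnegative.

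*Case 1: the origin lies in the convex hull of the $v_i$.* By Carathéodory's theorem, we can delete one ray, say that of $a'$, so that the three remaining sectors are convex. Take a point $\ell_x|Q+m-\alpha$ of $\Sigma$. The vector $m$ is carried by at most two of these three sectors, and the total increment over those carrying it is positive. So this point is not constant on $Q\setminus\{a'\}$. Thus the line $\mathbb R\mathbf 1_{a'}$ misses $\Sigma$, and it provides the connection.

*Case 2: the $v_i$ lie in an open half-plane.* Number them counterclockwise within it. After a translation of $V_Q$, the points of $\Sigma$ are the functions
$$y=\ell_x|Q+(0,\ m_1,\ m_1+m_2,\ m_1+m_2+m_3).$$
We intersect with the plane $y_4-y_1=\frac12$, on which $\rho_Q$ is nonconstant.

The points with $m_4=1$ are those for which $-x$ is not interior to the cone spanned by $v_1,v_4$. They form a line with a bounded open segment removed.

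If $m_4<1$, then $-x$ lies in that cone. So $y_4-y_1\ge1-m_4$, and hence $m_4>0$. These points therefore lie on the two segments cut out of our plane by
$$y=\ell_{-\lambda v_1}-m_1\mathbf 1_{a_1}\qquad\text{and}\qquad y=\ell_{-\lambda'v_4}+m_3\mathbf 1_{a_4}\qquad(\lambda,\lambda',m_1,m_3\ge0).$$
They start at the two ends of the gap and otherwise miss the line.

Suppose the two segments meet. Then $f=\ell_{\lambda'v_4-\lambda v_1}$ equals $K+m_1\mathbf 1_{a_1}+m_3\mathbf 1_{a_4}$ on $Q$, for some constant $K$. Moreover,
$$f(t)=\lambda\det(v_1,v(t))+\lambda'\det(v(t),v_4)\ge0\quad\text{on }[a_1,a_4].$$
If $f\equiv0$, then $\lambda=\lambda'=m_1=m_3=0$, contradicting $y_4-y_1=\frac12$. Otherwise $f$ is a nonconstant sinusoid plus a constant, and it takes negative values because $v$ points in every direction. The function $f-K$ changes sign exactly at $a_2,a_3$ and is positive at $a_1$. So the minimum of $f$ lies in $(a_2,a_3)$, where $f\ge0$. This is a contradiction.

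The section of $\Sigma$ thus consists of two disjoint embedded polygonal half-lines. They do not separate the plane, which gives the connection.

*The homotopy.* The polygon $C$ lies on the boundary of a tetrahedron, so it is unknotted. It suffices to show that the loop formed by $\gamma$ and the reversed line has linking number zero with $C$.

The pairs $(\xi,z)$ with $|\xi|=1$ and $z\in\Theta_\xi(Q)$ form a circle. The map $((\xi,z),r)\mapsto r\ell_\xi|Q+z$, $r\ge0$, is a proper map of a half-cylinder onto $\Sigma$, with boundary $C$. Since $\gamma$ misses $\Sigma$, the linking number is, up to sign, the intersection number of $\mathbb Rb$ with this half-cylinder. That is the difference of the winding numbers about $\mathbb Rb$ of the circles $r=0$ and $r\gg0$.

Project along $b$ and let $\xi$ turn counterclockwise. The first circle traverses a triangle about $0$ once, and the second traverses an ellipse about $0$ once. On both, the three sector increments attain their maxima in counterclockwise order. For the ellipse, this holds because the increments of $\ell_\xi$ are $\det(w,\xi)$, where $w$ runs through the sides of a counterclockwise triangle. So the winding numbers agree. ∎

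### A logarithmic cutoff

Let $\iota$ be the involution of $\mathbb T$ defined by $\theta(\iota t)=\theta(t)+\pi$.

**Lemma 9.** *Let $W_s$, $0\le s\le1$, be a continuous family of $\iota$-invariant functions on $\mathbb T$ with $W_0=0$. Let $\eta,\varepsilon>0$. Then there are a smooth $k$ of integral zero, supported in $\{|y|\le\eta\}$, and a continuous $s:\mathbb R^2\to[0,1]$, such that*
$$\|g_x^k-W_{s(x)}\|<\varepsilon\quad\text{for all }x .$$
*Moreover, $s(x)=0$ for $|x|\ge\eta$, and $s(x)=1$ near $0$.*

**Proof.** Regard $W_s$ as a $\pi$-periodic function of the angle. By approximation we may assume the family is smooth. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. In polar coordinates $(r,\phi)$ put
$$s=\vartheta\bigl(\Lambda^{-1}\log(\eta/r)\bigr),\qquad U(r,\phi)=W_s(\phi),\qquad k\,dy_1\wedge dy_2=d\bigl(\partial_rU\,dr\bigr).$$
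By Stokes' theorem, $\int k=0$, and the value of $g_x^k$ in direction $\theta$ is
$$-\int_{x+\mathbb R_+e_\theta}\partial_rU(r,\phi)\,dr .$$
If we replace $\phi$ by the constant $\theta$, this expression becomes exactly $U(|x|,\theta)=W_{s(x)}(\theta)$.

Let $p$ be the distance from the origin to the line containing the ray. On that line $|\sin(\phi-\theta)|=p/r$. By $\pi$-periodicity,
$$|\partial_rU(r,\phi)-\partial_rU(r,\theta)|\le\frac{B}{\Lambda r}\,|\sin(\phi-\theta)|=\frac{Bp}{\Lambda r^2},$$
where $B$ depends only on $W$ and $\vartheta$. The error is zero if $p=0$. Otherwise it is at most $2\int_p^\infty Bp\,\Lambda^{-1}r^{-2}\,dr=2B/\Lambda$. Take $\Lambda$ large. ∎

## 6. Preparing the model

Lemma 9 provides only $\iota$-invariant functions. We take $\kappa>0$ so that this restriction is nearly harmless.

We write a circle of $\mathcal Q$ as $Q_t=t+S$. For the other circle, replace $S$ by $-S$ throughout. Let $P$ be the union of all members of $\mathcal Q$ that meet $S$. It is a finite subset of $\Gamma$.

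### The choice of $\kappa$

From $2\pi t=\theta-\arcsin(\kappa\sin\theta)$ we get
$$\iota t=t+\tfrac12+\beta(t),\qquad \beta(t)=\tfrac1\pi\arcsin(\kappa\sin\theta(t)).$$
For $\kappa>0$, the function $\beta$ takes each value at most twice and vanishes only at $0$ and $\frac12$. Also $\iota'(\frac12)=\frac{1-\kappa}{1+\kappa}<1$.

Fix any $\kappa>0$ so small that $2\max|\beta|$ is less than the distance from $0$ to every nonzero element of the finite set $(P-P)+(P-P)+\{0,\frac12\}$. Then:

- **(I1)** If $\iota a-a\in P-P$, then $a\in\{0,\frac12\}$. In particular, the only pair $\{a,\iota a\}$ that a member of $\mathcal Q$ can contain is $\{0,\frac12\}$.
- **(I2)** No member of $\mathcal Q$ has three points in a set $\iota(Q_t)$. Otherwise $\beta$ would take the same value at three points of $Q_t$.

### Windows

By (I1), (I2) and compactness, every $t_*$ is the centre of a closed interval $J$, of length less than $\frac12$, with the following properties. We call such an interval a *window*.

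- **(J1)** The intervals $J+p$, $p\in P$, are disjoint.
- **(J2)** The interval $\iota(J+p)$ meets $J+p'$ only if $\{t_*+p,t_*+p'\}=\{0,\frac12\}$. If this occurs, we call $J$ *special* and write $t_*+p_0=0$ and $t_*+p_1=\frac12$. In that case $\zeta(t)=\iota(t+p_1)-p_0$ is a contraction of $J$ fixing $t_*$.
- **(J3)** No member of $\mathcal Q$ has three points in $\iota(J+S)$.

Choose $\delta>0$ such that, on either circle of $\mathcal Q$, every interval of length less than $\delta$ lies in the interior of a window.

**Lemma 10.** *Let $f$ be a Lipschitz function on $J\times P$. If $J$ is special, assume $f(t_*,p_0)=f(t_*,p_1)$. Then there is an $\iota$-invariant Lipschitz function $\mathcal Ef$ on $\mathbb T$, linear in $f$, such that $\mathcal Ef(t+p)-f(t,p)$ is independent of $p$.*

*For a nonspecial window, $\mathcal E$ is bounded in the supremum norm. For a special window, it is bounded in that norm on the functions vanishing at $p_0,p_1$, and on those vanishing for $t$ in a fixed neighbourhood of $t_*$.*

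**Proof.** Put $\mathcal Ef(t+p)=f(t,p)+z(t)$, with $z=0$ for a nonspecial window. For a special window, invariance on $J+P$ means
$$z(t)-z(\zeta t)=\Phi(t),\qquad\text{where }\Phi(t)=f(\zeta t,p_0)-f(t,p_1).$$
Since $\Phi(t_*)=0$ and $\zeta$ is a contraction, $z=\sum_{n\ge0}\Phi\circ\zeta^n$ is a Lipschitz solution. For the two stated classes of functions, this series has a bounded number of nonzero terms.

The function now descends to finitely many arcs of the circle $\mathbb T/\iota$. Extend it by linear interpolation. ∎

### Prepared models

Call a model $H$ *prepared* if it has finitely many solutions, satisfies (P1), and satisfies (P2)–(P5) at every apex $x_0$ of a solution.

- **(P1)** The quadruples of the solutions lie in distinct cosets of $\Gamma$, different from $\Gamma$. No $\iota$-image of one of their points lies in $\Gamma$ or in one of these cosets.
- **(P2)** Exactly two solutions have apex $x_0$. Their quadruples are $Q_{t_1},Q_{t_2}$, with $t_1<t_2$ interior to a window $J$. For some $\tau:E(S)\to\{\pm1\}$, the difference $H_{x_0}(t_j+e)-H_{x_0}(t_j)$ has sign $\tau(e)$ for $j=1,2$ and all $e\in E(S)$.
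- **(P3)** There is $b=\pm\mathbf 1_a$, with $a\in S$ and $a\ne p_0,p_1$ if $J$ is special, such that near both solutions
$$H_x|Q_t=\lambda(t)\,b+\ell_{x-x_0}|Q_t,\qquad \lambda(t)=\max(t_1-t,\ t-t_2).$$
- **(P4)** Define $M:P\to\{0,\pm1\}$ to be $0$ on $S$, $\tau$ on $E(S)$, and $1$ elsewhere. If $J$ is special, then $H_{x_0}(0)-H_{x_0}(\frac12)=M(p_0)-M(p_1)$.
- **(P5)** No other apex of a solution lies on a ray of these two fans, or on the horizontal line through $x_0$.

**Lemma 11.** *A prepared model exists.*

**Proof.** Start with $G$ from Lemma 6 and $H_x=G+\ell_x$.

*Condition (P1).* Perturb $G$ within a finite-dimensional space of functions taking arbitrary values on the points of the zeros. The positions $t_i$ of the zeros vary smoothly, and $dt_i$ is a nonzero multiple of the functional $\rho_Q$ of the $i$-th zero. Any two of these functionals are independent.

The conditions excluded by (P1) are
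$$t_i\in\Gamma,\qquad t_i-t_j\in\Gamma\ \ (i\ne j),\qquad \iota(t_i+a)\in\Gamma,\qquad \iota(t_i+a)-t_j\in\Gamma,$$
with $a\in\pm S$. Each defines a null set in one or two of the variables. For the last condition with $i=j$, this holds because $\beta$ is at most two-to-one. So a generic small perturbation gives (P1).

*Conditions (P2) and (P4).* Choose a window for each pair. By Lemma 7, we can give the two zeros of each pair a common apex, located wherever we like. Since $\ell_x(0)-\ell_x(\frac12)$ is twice the second coordinate of $x$, condition (P4) prescribes at most the height of this apex. By (P1), none of the rays of the solutions is horizontal. A generic choice of the first coordinates therefore makes the apexes distinct and keeps each off the rays at the others.

*Condition (P3).* Choose $b$ so that $\rho_S(b)$ has the sign of the zero at $t_2$. Near each $t_j$, the functions $\rho_{Q_t}(G)$ and $\lambda(t)\rho_S(b)$ then have the same sign. Use a cutoff on an interval of length $\eta$ about $t_j$ to interpolate $H_{x_0}|Q_t$ to $\lambda(t)b$. This changes $G$ by $O(\eta)$, and only near the points of $Q_{t_j}$. For small $\eta$ it creates no zeros and preserves the previous conditions.

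*Condition (P5).* It remains to separate the heights. On the horizontal line through each apex $x_i$, choose a point $y_i$ lying on no ray of a solution. Move $x_i$ and $y_i$ vertically by small amounts $\varepsilon_i$ that make the heights distinct. To move the apex, subtract $\ell_{(0,\varepsilon_i)}$ from $G$ near the eight points of its two quadruples, using a fixed cutoff.

Restore (P4) by adding to $k$ a smooth function with integral zero and $L^1$-norm $O(|\varepsilon_i|)$ that has the required mass above the new horizontal line. Support it in a tiny disc about the new $y_i$ that misses the other horizontal lines.

On fixed neighbourhoods of the solutions, the first change is just a translation in $x$, and the second has no effect. Elsewhere both changes are uniformly small. So there are no further solutions, and all five conditions hold. ∎

## 7. Cancelling a pair

Let $H$ be prepared. Fix an apex of a solution and translate it to $x_0=0$. We use the notation of (P2)–(P4) and put $F=H_0$. For $0\le s\le2$ and $t\in J$ define
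$$\lambda(s,t)=\max(t_1-t,\ t-t_2,\ s-1),\qquad A=\{(s,Q_t):\lambda(s,t)=0\}.$$
The arc $A$ consists of three sides of a rectangle, and joins $(0,Q_{t_1})$ to $(0,Q_{t_2})$.

**Lemma 12.** *There are a continuous family of $\iota$-invariant functions $W_s$, $0\le s\le2$, with $W_0=0$, and a neighbourhood $N$ of $A$, such that:*

1. *$(F+W_s)|Q\neq0$ for $(s,Q)\notin A$;*
2. *$(F+W_s)|Q\notin-cC$ for all $(s,Q)\in N$ and all $c>0$.*

**Proof.** Put $\psi(s)=\min(2s,1)$. By Lemma 10 and (P4), we can add to $F$ a Lipschitz family of $\iota$-invariant functions, vanishing at $s=0$, to obtain functions $F_s$ with
$$F_s(t+p)=(1-\psi(s))F(t+p)+\psi(s)\bigl(M(p)+\lambda(s,t)b(p)\bigr)\qquad(t\in J,\ p\in P),$$
up to a term independent of $p$. By (P3), $F_s|Q_t=\lambda(s,t)b$ on a neighbourhood $N$ of $A$.

Let $I=[t_1,t_2]$. We have $F_s|Q\ne0$ on the following two compact sets:

- **(i)** $0\le s\le1$, and $Q$ is a neighbour of $Q_{t_1}$ or $Q_{t_2}$. Here we use (P2) and $M=\tau$ on $E(S)$.
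- **(ii)** $s=1$ and $Q=t+Q'$, where $t\in I$ and $Q'\ne S$ meets $S$. Here $M$ takes both zero and nonzero values on $Q'$.

Let $K\subset[0,2]\times\mathbb T$ consist of $\{0\}\times\mathbb T$ and all $(s,a)$ with $a\in Q\cup\iota Q$ for some $(s,Q)\in A$. Write $K_s$ for its slices, and put
$$\chi_s(a)=\operatorname{dist}((s,a),K)+\operatorname{dist}((s,\iota a),K).$$
We define $W_s$ by $F+W_s=F_s+\chi_sq$, where $q$ is a small generic trigonometric polynomial of degree at most $2$ in $2\theta$. Such polynomials are $\iota$-invariant and take arbitrary values at any four points of $\mathbb T/\iota$.

On $N$ we have $\chi_s=O(|\lambda(s,t)|)$ at the points of $Q_t$. So for small $q$, the vector $(F+W_s)|Q_t$ lies in an arbitrarily thin double cone about $\mathbb Rb$. Such a cone misses $-cC$ for every $c>0$, which proves assertion 2. For small $q$, nonvanishing on (i) and (ii) also persists.

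For the remaining pairs $(s,Q)$ we use the following fact. Suppose a set of parameters lies in a $d$-dimensional manifold, and on this set the linear map $q\mapsto(\chi_sq)|Q$ has rank greater than $d$. Then for almost every $q$, the vector $(F+W_s)|Q$ vanishes nowhere on the set. Indeed, vanishing locally determines $d+1$ coordinates of $q$ as Lipschitz functions of the parameter and the other coordinates, which confines $q$ to a null set.

At $s=0$, assertion 1 holds by (P2). The pairs with $s>0$ outside $A$, (i) and (ii) fall into three classes.

- *$Q$ misses $K_s$.* If $Q\not\supset\{0,\frac12\}$, the rank is $3$ by (I1), and $d=2$. Only finitely many $Q$ contain $\{0,\frac12\}$. For these the rank is at least $2$, and $d=1$.
- *$0<s<1$ and $Q$ meets $K_s=Q_{t_1}\cup Q_{t_2}\cup\iota Q_{t_1}\cup\iota Q_{t_2}$.* There are finitely many such $Q$, so $d=1$. By (P1) and (J3), $Q$ has at most two points in $K_s$. It does not lie in $\Gamma$, so it contains no $\iota$-pair. The rank is at least $2$.
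- *$s=1$, and $Q$ meets $K_1$ but misses $I+S$.* By (J3), $Q$ has at most two points in $K_1$. So the rank is at least $2$ and $d=1$, except for the finitely many $Q\supset\{0,\frac12\}$. For those the rank is at least $1$, and $d=0$.

In every case the rank exceeds $d$, which proves assertion 1. ∎

**Lemma 13.** *If a prepared model has a solution, there is a prepared model with two fewer solutions.*

**Proof.** By (P5), we can choose a closed disc $D$ about $0$ that misses the rays of all other solutions and the horizontal lines through their apexes. Fix a smooth probability density $\varphi$, supported in an annulus inside $D$, with $g_0^\varphi=0$. We will add an atom of small mass $c$ at $0$, compensate for it by $-c\varphi$, surround it by the density of Lemma 9, and finally smooth it.

*Step 1: the atom absorbs the two solutions.* Let $\gamma_j$ be the path of Lemma 8 for $Q_{t_j}$ and $b$. Choose a smooth $\widetilde G$ of size $O(c)$, supported within $O(c)$ of the points of $Q_{t_1}\cup Q_{t_2}$, such that
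$$(F+\widetilde G)|Q_t=c\,\gamma_j(\lambda(t)/c)\quad\text{for $t$ near }t_j .$$
Put $H'_x=H_x+\widetilde G-c\,g_x^\varphi$. We claim that for small $c$,
$$H'_x|Q+cz\neq0\qquad(x\in D,\ Q\in\mathcal Q,\ z\in\Theta_x(Q)).\tag{6}$$

Suppose this fails along a sequence $c\to0$. Since $H'-H=O(c)$, we may assume $x\to0$ and $Q=Q_t$ with $t\to t_j$. By (P3),
$$\gamma_j(\lambda(t)/c)+\ell_{x/c}|Q_t-g_x^\varphi|Q_t+z=0 .$$
The function $\gamma_j(u)-ub$ is bounded, and $\rho_{Q_t}(b)\ne0$. Hence $\lambda(t)/c$ and $x/c$ are bounded. Also $g_x^\varphi\to0$ and $z\in\Theta_{x/c}(Q_t)$. Passing to a limit gives a point of $\gamma_j$ in $-\Sigma$, a contradiction.

*Step 2: a deformation at the atom.* We construct a continuous $\iota$-invariant family $\widetilde W_s$, $0\le s\le1$, with $\widetilde W_0=0$, such that for all $s$ and $Q$,
$$(H'_0+\widetilde W_s)|Q\notin-cC,\qquad |H'_0+\widetilde W_1|_Q>2c.\tag{7}$$
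Note that $H'_0=F+\widetilde G$.

First straighten the two paths $c\gamma_j(\lambda(t)/c)$ to $\lambda(t)b$, using the homotopies of Lemma 8 scaled by $c$. By Lemma 10, this can be done by adding $\iota$-invariant functions that make no other change on the $Q_t$, $t\in J$. These functions have size $O(c)$, because for a special window $t_1,t_2\ne t_*$ by (P1). Near the $Q_{t_j}$ the homotopies avoid $-cC$. Elsewhere $F|Q$ is bounded away from zero, so $-cC$ is avoided for small $c$.

The resulting function differs from $F$ by $O(c)$ and agrees with $F$ in $V_{Q_t}$ for every $t\in J$. Now add the family $W_s$ of Lemma 12, which does not depend on $c$. On $N$ we avoid $-cC$ by assertion 2 of that lemma. Off $N$, and at $s=2$, assertion 1 gives a positive lower bound independent of $c$. Concatenating the two deformations gives (7) for small $c$.

*Step 3: realization.* Fix a small $c$. By compactness, (6) and (7) hold with a uniform positive margin. Choose $\eta$ so small that $\{|x|\le\eta\}\subset D$ and that $\|H'_x-H'_0\|$ is much smaller than this margin for $|x|\le\eta$. Apply Lemma 9 to $\widetilde W$, with an error much smaller than both the margin and $c$, and call the resulting density $k_1$.

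Using (6) for $|x|\ge\eta$ and (7) for $|x|\le\eta$, we get
$$(H'_x+g_x^{k_1})|Q+cz\ne0\qquad(x\in D,\ z\in\Theta_x(Q)).\tag{8}$$
On some disc $|x|\le r_0$ where $s(x)=1$, we also have $|H'_x+g_x^{k_1}|_Q>c$.

Let $\varphi_r$ be a smooth probability density supported in $\{|y|\le r\}$. Define the model
$$H''_x=H'_x+g_x^{k_1}+c\,g_x^{\varphi_r}.$$
It has no solutions with $|x|\le r_0$, since $\|g_x^{\varphi_r}\|\le1$. If $r\to0$ and $(x_r,Q_r)\to(x,Q)$ with $x\neq0$, then every limit point of $g_{x_r}^{\varphi_r}|Q_r$ lies in $\Theta_x(Q)$. So by (8), for small $r$ the model $H''$ has no solutions with $x\in D$.

*Step 4: the other solutions.* The added density $k_1+c\varphi_r-c\varphi$ has integral zero and is supported in $D$. On fixed neighbourhoods of the other solutions, $D$ lies in a single sector, so this density has no effect there. It does not affect (P4) at the other apexes either, since $D$ misses their horizontal lines. By (P1), for small $c$ the function $\widetilde G$ vanishes near their quadruples and at $0,\frac12$.

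Finally, $\|H''_x-H_x\|=O(c)$ uniformly for $x\notin D$. So for small $c$ no new solutions appear, and the strict inequalities in (P2) persist. Thus $H''$ is prepared. ∎

**Proof of Proposition 3.** Start with the model of Lemma 11 and apply Lemma 13 until no solutions remain. ∎

This completes the proof of Theorem 1.

**Remark.** The hypothesis on $\alpha$ enters in two places. For the square, a quarter turn reverses $\rho_Q$, so zeros have no consistent sign. For four vertices of a regular pentagon, five members of $\mathcal Q$ lie in one five-point set, so the loop in move 2 of Lemma 6 does not produce the relation (4).
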